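\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\VC}{V_{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\bfy}{\mathbf y}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Classification of Pencil Generators]{Classification of Pencil Generators and Generalized Frobenius Manifolds for Affine Weyl Groups}
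\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Tian and Zhang obtained generalized Frobenius manifolds from affine Weyl groups under two assumptions: pencil generators exist, and the Euler vector field is diagonalizable. We prove that the second assumption follows from the first, and we find all pencil generators for all root systems and dominant weights. They exist for $F_4$, and they never exist for $E_6$, $E_7$ or $E_8$. We also show that, for every root system and weight, a structure with the prescribed intersection form, Euler vector field and unit exists on a finite cover of a dense open subset of the orbit space.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The orbit spaces of finite Coxeter groups and of extended affine Weyl groups are basic examples of Frobenius manifolds \cite{Du,DZ}. If the unit vector field is no longer required to be flat, one obtains the generalized Frobenius manifolds of \cite{LQZ}. Jiang, Liu, Tian and Zhang \cite{I} proposed a way to produce such manifolds from an irreducible reduced root system $R$ and a dominant weight $\omega$. The Euclidean metric induces on the orbit space of the affine Weyl group a contravariant metric $g_\lm$, which is polynomial in a parameter $\lm$ and depends on a choice of generators of the ring of invariants. The generators are called pencil generators if $g_\lm=g+\lm\eta$ with $\eta$ generically non-degenerate, and the Christoffel symbols are also linear in $\lm$. The main theorem of \cite{I} yields a generalized Frobenius manifold if pencil generators are given and the Euler vector field is diagonalizable.

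These hypotheses have so far been checked case by case. Seven pairs $(R,\omega)$ of rank at most four are treated in \cite{I}, where the series $(C_\ell,\omega_\ell)$ is also mentioned. The sequel \cite{II} treats $(A_\ell,\omega_\ell)$, $(B_\ell,\omega_1)$, $(C_\ell,\omega_1)$ and $(D_\ell,\omega_1)$. It is asked in \cite[Sect.\,6]{I} whether pencil generators exist for all $R$ and $\omega$, and in \cite[Sect.\,5]{II} the construction is expected to work for other weights and for the five exceptional root systems.

We determine the exact range of the construction. First, the condition on $g_\lm$ alone implies both the condition on the Christoffel symbols and the diagonalizability. Second, up to rescaling of $\omega$ and symmetries of the Dynkin diagram, pencil generators exist precisely for
\begin{gather*}
(A_\ell,\omega_1),\ (A_\ell,\omega_1+\omega_\ell),\ (B_\ell,\omega_1),\ (B_\ell,\omega_\ell),\ (C_\ell,\omega_1),\ (C_\ell,\omega_\ell),\ (D_\ell,\omega_1),\\
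(A_3,\omega_2),\ (B_3,\omega_2),\ (B_4,\omega_2),\ (D_4,\omega_2),\ (F_4,\omega_1),\ (G_2,\omega_2),
\end{gather*}
and we find all of them. The cases $(A_\ell,\omega_1+\omega_\ell)$ for general $\ell$, $(B_\ell,\omega_\ell)$, $(B_3,\omega_2)$, $(B_4,\omega_2)$ and $(F_4,\omega_1)$ are not covered by \cite{I,II}. The question of \cite{I} thus has a negative answer, and the expectation of \cite{II} fails for $E_6,E_7,E_8$. Third, the structure asserted by the main theorem of \cite{I} exists for \emph{every} pair $(R,\omega)$ once a finite cover is allowed.

Our method is to let $\lm$ tend to infinity. It was observed in \cite[Appendix A]{I} that the periods then converge to a common zero of the generators. We study the monodromy at this point. It is an elliptic element of the extended group $W\ltimes P^\vee$, where $P^\vee$ is the coweight lattice, and it determines the generators through their weighted orders of vanishing. The idea of singling out invariants by a graded Taylor expansion was used by Satake \cite{Sa} for finite reflection groups. The orders that we attach to roots are the generic root valuations known from the Kazhdan--Lusztig map \cite{KL,GKM}, and Lemma \ref{cycles} is a computation of the kind made in \cite{Sp}. For the finite covers we use the generalized Legendre transformations of Strachan and Stedman \cite{SS}, see also \cite{LQZ2,FKS,BFKPS}. A relation between Legendre transforms of Coxeter orbit spaces and the manifolds of \cite{I,II} is suggested in \cite[Sect.\,9]{BFKPS}. What we add on this point is a rational map to the orbit space for every $(R,\omega)$.

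Sect.\,\ref{setting} introduces elliptic elements and the generators adapted to them. Sect.\,\ref{construction} characterizes pencil generators and states the main result, Theorem \ref{main}. The classification is carried out in Sect.\,\ref{classification}, and the finite covers are constructed in Sect.\,\ref{covers}. Sect.\,\ref{examples} gives the generators in the five cases that need a separate computation, and Sect.\,\ref{conclusion} lists some open problems.

\section{Proper generators and elliptic elements}\label{setting}

\subsection{Proper generators and pencil generators}
Let $R$ be an irreducible reduced root system of rank $\ell$ in a Euclidean space $V$. We number the simple roots $\al_j$ and the fundamental weights $\omega_j$ as in \cite{Bo}. Write $Q^\vee\subset P^\vee$ for the coroot and coweight lattices, $\omega_j^\vee$ for the fundamental coweights, $W$ for the Weyl group, and $W_a=W\ltimes Q^\vee$. The inner product is extended bilinearly to $\VC=V\otimes\C$.

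Fix $\omega=\sum m_j\omega_j\ne0$ with $m_j\in\Z_{\ge0}$, and put
\[
\kappa=\gcd\{(\omega,\al_j)\},\qquad \nu=\omega/\kappa,\qquad \vt_j=(\omega_j,\nu)>0.
\]
Thus $\nu$ is a \emph{primitive} dominant vector of $P^\vee$, and $\vt_j$ is the number $\theta_j/\kappa$ of \cite{I}. The construction depends on $\omega$ only through $\nu$. We assign the degree $\vt_j$ to the invariant
\[
Y_j(x)=\sum_{\mu\in W\omega_j}\ee^{2\pi i(\mu,x)}.
\]

We call $Z=(Z_1,\dots,Z_\ell)$ a set of \emph{proper generators} if each $Z_j-Y_j$ is a linear combination of monomials in $Y_1,\dots,Y_\ell$ whose degrees belong to $\{\vt_j-1,\vt_j-2,\dots\}$. Then
\begin{equation}\label{shift}
Z_j(x+\nu)=\ee^{2\pi i\vt_j}Z_j(x).
\end{equation}
By \cite[Sect.\,2.5]{I}, the proper generators of that paper are exactly the functions
\[
z^j=\lm^{\vt_j}Z_j(\hat x+s\nu),\qquad \lm^a:=\ee^{-2\pi ias}.
\]
They are polynomial in $\lm$ and define maps $\varphi_\lm\colon\hat x\mapsto z$ from $\VC$ to the orbit space $\M=\C^\ell$. For $Z=Y$ they are denoted by $y^j$. The map $\varphi_0$ does not depend on $Z$, its Jacobian is not identically zero, and
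\begin{equation}\label{null}
\sum_r m_r\log z^r\big|_{\lm=0}=2\pi i(\omega,\hat x),
\end{equation}
see \cite[Sects.\,2.3--2.5]{I}. We write $\rho=1/\lm$, $\rho^a=\ee^{2\pi ias}$ and $\rho^\vt z=(\rho^{\vt_j}z^j)_j$.

We use the following standard facts, see \cite[Ch.\,V, VI]{Bo}. The map $Z\colon\VC\to\C^\ell$ is the analytic quotient by the properly discontinuous action of $W_a$, and its Jacobian is
\begin{equation}\label{jac}
J=\mathrm{const}\cdot\prod_{\al\in R^+}\sin\pi(\al,x).
\end{equation}
The stabilizer in $W_a$ of a point $p\in V$ acts on $t=x-p$ as the Weyl group $W_p$ of
\[
R_p=\{\al\in R\mid(\al,p)\in\Z\}.
\]
Hence every $W_p$-invariant holomorphic germ at $p$ is a power series in the functions $Z_j-Z_j(p)$. If $R_p$ has rank $\ell$, its diagram is the extended Dynkin diagram of $R$ with one node removed.

Let $g_\lm$ be the push-forward by $\varphi_\lm$ of the contravariant metric $(\cdot\,,\cdot)/4\pi^2$. For $\lm\neq0$ this is also the push-forward by $x\mapsto\lm^\vt Z(x)$. The components $g^{ij}_\lm$ and the contravariant Christoffel symbols $\Gamma^{ij}_{\lm,k}$ are polynomials in $z$ and $\lm$ \cite[Sect.\,3.1]{I}. Consider the condition
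\begin{equation}\label{linear}
g_\lm=g+\lm\eta,\qquad\det\eta\not\equiv0,
\end{equation}
where $g$ and $\eta$ do not depend on $\lm$. Proper generators are \emph{pencil generators} if \eqref{linear} holds and the $\Gamma^{ij}_{\lm,k}$ have degree at most one in $\lm$. When \eqref{linear} holds, let $\M_D\subset\M$ be the set where $\det\eta\cdot\prod_r(z^r)^{m_r}\ne0$, and put
\begin{equation}\label{Ee}
E=\sum_j\vt_jz^j\frac{\p}{\p z^j},\qquad e=-\frac1\kappa\,\mathrm{grad}_\eta\sum_rm_r\log z^r.
\end{equation}

\begin{thm}[{\cite[Sect.\,3.4]{I}}]\label{JLTZ}
Let $Z$ be a set of pencil generators. Assume that $E$ is diagonalizable, that is, $E=\sum d_at^a\p/\p t^a$ in suitable flat coordinates $t^a$ of $\eta$. Then $\M_D$ is a generalized Frobenius manifold of charge $1$ with flat metric $\eta$, intersection form $g$, Euler vector field $E$ and unit $e$.
\end{thm}

\subsection{Elliptic elements and weighted orders}
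Let $\mathcal U$ be the set of affine maps
\[
u(x)=wx+\tau,\qquad w\in W,\quad\tau\in\nu+Q^\vee.
\]
It is stable under conjugation by $W\ltimes P^\vee$, and $Z_j\circ u=\ee^{2\pi i\vt_j}Z_j$ by \eqref{shift}. We call $u$ and $w$ \emph{elliptic} if $1$ is not an eigenvalue of $w$. In that case $u$ has a unique fixed point $p\in V$, and $w$ preserves $R_p$.

Fix an elliptic $u$. Let $K$ be the semisimple operator on $\VC$ with $\ee^{2\pi iK}=w$ whose eigenvalues $d_1,\dots,d_\ell$ lie in $(0,1)$. Let $t^1,\dots,t^\ell$ be the coordinates of $t=x-p$ in an eigenbasis. The inner product pairs the eigenspaces for $d$ and $1-d$, so
\begin{equation}\label{conformal}
(\rho^Kt,\rho^Kt')=\rho\,(t,t'),\qquad\tr K=\ell/2.
\end{equation}
For a nonzero holomorphic germ $f$ at $p$, define its \emph{order} $v(f)$ and its \emph{initial form} $\ini f\neq 0$ by
\[
f(p+\rho^Kt)=\rho^{v(f)}(\ini f)(t)+\text{higher powers of }\rho.
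\]
So $\ini f$ is the lowest part of the Taylor series of $f$ when $\deg t^a=d_a$. We set $v(0)=\infty$. Clearly $v(ff')=v(f)+v(f')$, and
\begin{equation}\label{congr}
f\circ u=\ee^{2\pi ic}f\quad\Longrightarrow\quad\text{all powers of $\rho$ in $f(p+\rho^Kt)$ lie in }c+\Z.
\end{equation}

Let $\Phi_m$ be the $m$-th cyclotomic polynomial. For $\al\in R$, let $m(\al)$ be the largest $m$ such that $\al$ is not orthogonal to $\ker\Phi_m(w)$. Both $\al$ and $w$ are defined over $\mathbb Q$ with respect to $Q^\vee$. Hence, if $\al$ is nonzero on the eigenspace of one primitive $m$-th root of unity, it is nonzero on the eigenspaces of all of them. The linear function $(\al,t)$ therefore has order $1/m(\al)$, and \eqref{jac} gives
\begin{equation}\label{L}
2v(J)=L(u):=\sum_{\al\in R_p}\frac1{m(\al)}.
\end{equation}

\begin{lem}\label{jaclem}
Let $f_1,\dots,f_\ell$ be germs at $p$ with $v(f_j)\ge c_j$ and with Jacobian $J_f$. Then $v(J_f)+\ell/2\ge\sum c_j$. Equality holds if and only if $v(f_j)=c_j$ for all $j$ and the $\ini f_j$ are algebraically independent. In this case their Jacobian is $\ini J_f$.
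\end{lem}
\begin{proof}
The functions $\rho^{-c_j}f_j(p+\rho^Kt)$ have Jacobian $\rho^{\ell/2-\sum c_j}J_f(p+\rho^Kt)$ with respect to $t$. As $\rho\to0$ they converge locally uniformly to the parts of degree $c_j$ of the $f_j$. These polynomials are algebraically independent if and only if their Jacobian is nonzero.
\end{proof}

\subsection{Adapted generators}
\begin{defn}
A set $Z$ of proper generators is \emph{adapted} to an elliptic element $u\in\mathcal U$ if $v(Z_j)\ge\vt_j$ for all $j$ and
\begin{equation}\label{numerical}
L(u)+\ell=2\sum_j\vt_j.
\end{equation}
\end{defn}
By \eqref{L} and Lemma \ref{jaclem}, this means that $v(Z_j)=\vt_j$ and that the $\ini Z_j$ are algebraically independent. In particular $Z(p)=0$. Note that $2\sum\vt_j=\sum_{\al\in R^+}(\al,\nu)$.

\begin{lem}\label{graded}
Let $Z$ be adapted to $u$.
\begin{enumerate}
\item The initial forms of the $W_p$-invariant germs at $p$ span the algebra $\mathscr B=\C[\ini Z_1,\dots,\ini Z_\ell]$.
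\item No other set of proper generators is adapted to $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Write a nonzero invariant germ as a power series $F(Z)$, and let $F_0$ be the lowest part of $F$ when $\deg Z_j=\vt_j$. Since the $\ini Z_j$ are independent, $F(Z)$ has initial form $F_0(\ini Z)$ and order $\deg F_0$. This gives (1). If $Z'$ is also adapted to $u$, then $Z_j'-Z_j$ is a polynomial in $Z$ of degree at most $\vt_j-1$ and of order at least $\vt_j$. It must vanish.
\end{proof}

\section{Pencil generators and generalized Frobenius manifold structures}\label{construction}

\subsection{A criterion for pencil generators}
\begin{thm}\label{criterion}
For a set $Z$ of proper generators the following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ is a set of pencil generators;
\item[(b)] condition \eqref{linear} holds;
\item[(c)] $Z$ is adapted to an elliptic element of $\mathcal U$.
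\end{enumerate}
\end{thm}
\begin{proof}
By definition (a) implies (b).

Assume (b). Take a ball $U\subset\M$ on whose closure $\det\eta\ne0$, and $\varepsilon>0$ such that $\eta+\rho g$ is non-degenerate on $U$ for $|\rho|<\varepsilon$. Let $H$ be the half-plane of those $s$ for which $\rho=\ee^{2\pi is}$ satisfies $|\rho|<\varepsilon$. For $(z,s)\in U\times H$ the metric $g_\lm$ is non-degenerate at $z$, so $\rho^\vt z$ is a regular value of $Z$. Over its regular values $Z$ is a Galois covering with group $W_a$. Hence there is a holomorphic lift
\[
x\colon U\times H\to\VC,\qquad Z(x(z,s))=\rho^\vt z.
\]
By \eqref{shift}, $x(z,s+1)$ and $x(z,s)+\nu$ lift the same map. Therefore
\begin{equation}\label{monodromy}
x(z,s+1)=u(x(z,s))
\end{equation}
for some $u\in\mathcal U$. Let $w$ be its linear part.

As $\operatorname{Im}s\to+\infty$, the point $\rho^\vt z$ tends to $0$, uniformly in $z$ and $\operatorname{Re}s$. Balls of a small fixed radius around the points of the orbit $Z^{-1}(0)$ are disjoint, and their union is the preimage of a neighbourhood of $0$. The sets $U\times\{\operatorname{Im}s>C\}$ are connected, so $x(z,s)$ converges uniformly to one point $p\in Z^{-1}(0)$. By \eqref{monodromy}, $u(p)=p$.

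We do not yet know that $w$ is elliptic. Let $K$ be semisimple with $\ee^{2\pi iK}=w$ and with eigenvalues in $(0,1]$. Then
\[
2\tr K=\ell+\dim\ker(w-1).
\]
The function $\psi=\rho^{-K}(x-p)$ has period $1$ in $s$, so it is holomorphic in $(z,\rho)$ for $0<|\rho|<\varepsilon$. Since $\rho\psi\to0$, it extends holomorphically to $\rho=0$.

For fixed $s$, the map $z\mapsto x(z,s)$ is a local inverse of $\lm^\vt Z$. By the definition of $g_\lm$, the covariant metric $4\pi^2(\dif x,\dif x)$ on $U$ equals $g_\lm^{-1}=\rho\,(\eta+\rho g)^{-1}$. Taking determinants and dividing by $\rho^\ell$, we get
\[
\rho^{\dim\ker(w-1)}\det\Bigl(\frac{\p\psi}{\p z}\Bigr)^2=\frac{\mathrm{const}}{\det(\eta+\rho g)}.
\]
The right-hand side is nonzero at $\rho=0$. Consequently $w$ is elliptic and $\det(\p\psi/\p z)\ne0$ at $\rho=0$. We can thus solve $t=\psi(z,\rho)$ locally in the form $z=\zeta(t,\rho)$, with $\zeta$ holomorphic at $\rho=0$. Then
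\begin{equation}\label{zeta}
Z_j(p+\rho^Kt)=\rho^{\vt_j}\zeta^j(t,\rho)
\end{equation}
for $t$ in an open set, and $\zeta(\cdot,0)$ has nonzero Jacobian. Hence $v(Z_j)=\vt_j$ and the initial forms are independent. This is (c).

Assume (c), and now define $\zeta$ by \eqref{zeta}. By \eqref{congr} it is holomorphic on $\VC\times\C$, and $\zeta^j(t,0)=\ini Z_j$. Near a point $t_0$ where the Jacobian of the $\ini Z_j$ is nonzero, the maps $\zeta(\cdot,\rho)$ with small $|\rho|$ form a holomorphic family of local biholomorphisms. By \eqref{conformal} they push $(\cdot\,,\cdot)/4\pi^2$ forward to $\rho\,g_{1/\rho}$. So, for $z$ in an open set, the metric $\rho\,g_{1/\rho}$ is holomorphic and non-degenerate at $\rho=0$. Its contravariant Christoffel symbols $\rho\,\Gamma^{ij}_{1/\rho,k}$ are then holomorphic there as well. As $g_\lm^{ij}$ and $\Gamma^{ij}_{\lm,k}$ are polynomials, they have degree at most one in $\lm$, and $\det\eta\not\equiv0$. This is (a).
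\end{proof}

\subsection{Flat coordinates}
Let $Z$ be adapted to $u$, and put
\[
\Psi=(\ini Z_1,\dots,\ini Z_\ell)\colon\VC\to\M,\qquad C(u)=\{\gamma\in W_p\mid\gamma w=w\gamma\}.
\]
Let $V^\circ\subset\VC$ be the complement of the hyperplanes $\ini(\al,t)=0$, $\al\in R_p$.

\begin{prop}\label{flat}
The polynomial map $\Psi\colon V^\circ\to\{\det\eta\ne0\}$ is a Galois covering with group $C(u)$. The functions $t^1,\dots,t^\ell$ are flat coordinates of $\eta$, and $E=\sum d_at^a\p/\p t^a$. The element $u$ is determined by $Z$ up to conjugation by $W_a$.
\end{prop}
\begin{proof}
The last part of the preceding proof gives $4\pi^2\,\eta^{ij}\circ\Psi=(\dif\Psi^i,\dif\Psi^j)$. So the $t^a$ are flat coordinates. By Lemma \ref{jaclem} the Jacobian of $\Psi$ is $\ini J$. Thus $V^\circ$ is both the regular locus of $\Psi$ and the preimage of $\{\det\eta\neq0\}$. The formula for $E$ follows from $\Psi(\rho^Kt)=\rho^\vt\Psi(t)$.

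Changing the lift $x$ in \eqref{monodromy} conjugates its monodromy by an element of $W_a$. The conjugacy class is locally constant, hence constant, on the connected set $\{\det\eta\ne0\}$. A point $t_0\in V^\circ$ determines a local inverse $\psi$ of $\zeta$, and so a lift $p+\rho^K\psi$ near $\Psi(t_0)$, whose monodromy is $u$. The class is therefore that of $u$, which proves the last assertion. It also follows that near any $z$ with $\det\eta(z)\ne0$ there is a lift with monodromy $u$. For this lift $z=\Psi(\psi(z,0))$, so $\Psi$ is onto.

Two points $t_0,t_0'\in V^\circ$ with the same image give two lifts $x,x'$ with monodromy $u$ and limit $p$. The element of $W_a$ taking $x$ to $x'$ fixes $p$ and commutes with $u$. Its linear part lies in $C(u)$, commutes with $K$, and takes $t_0$ to $t_0'$. Conversely, $\Psi$ is $C(u)$-invariant. Thus $\Psi|_{V^\circ}$ is a local biholomorphism whose fibres are the orbits of $C(u)$.
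\end{proof}

\subsection{The generalized Frobenius manifold structures}
\begin{thm}[Main]\label{main}
Let $R$ be an irreducible reduced root system and $\omega\ne0$ a dominant weight.
\begin{enumerate}
\item Every set of proper generators satisfying \eqref{linear} makes $\M_D$ a generalized Frobenius manifold of charge $1$, with flat metric $\eta$, intersection form $g$, and Euler vector field and unit \eqref{Ee}. The eigenvalues $d_a$ of $\nabla E$ lie in $(0,1)$, and the numbers $\ee^{2\pi id_a}$ are the eigenvalues of an elliptic element of $W$.
\item Such a set exists if and only if $\omega$ is a multiple of a weight in the following table, which also gives the number of sets.
\end{enumerate}
\[
\begin{array}{l|l|c||l|l|c}
R&\omega&\text{number}&R&\omega&\text{number}\\\hline
A_\ell&\omega_1\text{ or }\omega_\ell&1&C_2&\omega_2&2\\
A_\ell,\ \ell\ge2&\omega_1+\omega_\ell&\ell+1&C_\ell,\ \ell\ge3&\omega_\ell&1\\
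A_3&\omega_2&2&D_\ell,\ \ell\ge4&\omega_1&\ell-1\\
B_\ell,\ \ell\ge3&\omega_1&\ell&D_4&\omega_3\text{ or }\omega_4&3\\
B_\ell,\ \ell\ge3&\omega_\ell&1&D_4&\omega_2&4\\
B_3,\ B_4&\omega_2&2&F_4&\omega_1&1\\
C_\ell,\ \ell\ge2&\omega_1&\ell+1&G_2&\omega_2&1
\end{array}
\]
In particular, $E_6$, $E_7$ and $E_8$ have no pencil generators for any weight.
\end{thm}
\begin{proof}
By Theorem \ref{criterion} the generators in (1) are pencil generators, and by Proposition \ref{flat} the field $E$ is diagonalizable with the stated eigenvalues. So Theorem \ref{JLTZ} applies. Part (2) is proved in the next section, with the help of the explicit formulae of Sect.\,\ref{examples}.
\end{proof}

\section{The classification of pencil generators}\label{classification}
By Theorem \ref{criterion} and Lemma \ref{graded}, we have to find the elliptic elements $u\in\mathcal U$ that admit adapted generators.

\subsection{Necessary and sufficient conditions}
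\begin{lem}\label{necessary}
Suppose that $u$ admits adapted generators.
\begin{enumerate}
\item Some $\vt_j$ is at most $1$.
\item If all $\vt_j>\frac12$, then $R_p$ has rank $\ell$ and at most $\#\{j\mid\vt_j=1\}$ irreducible components.
\item If $f_1,\dots,f_\ell$ are basic polynomial invariants of $W_p$ with algebraically independent initial forms, then the $v(f_j)$ coincide with the $\vt_j$ up to a permutation.
\end{enumerate}
\end{lem}
\begin{proof}
We use the graded algebra $\mathscr B$ of Lemma \ref{graded}. It contains $(t,t)$, which has degree $1$. This gives (1). In (3), the argument of Lemma \ref{graded} shows that $\mathscr B=\C[\ini f_1,\dots,\ini f_\ell]$, and we compare Hilbert series.

In (2), $\mathscr B$ vanishes in degrees in $(0,\frac12]$, and its part of degree $1$ has dimension $\#\{j\mid\vt_j=1\}$. On a nonzero $w$-stable real subspace the eigenvalues of $K$ have average $\frac12$. If $R_p^\perp\neq0$, there is thus a $W_p$-invariant linear form with order in $(0,\frac12]$, which is impossible. So $R_p$ has rank $\ell$.

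Suppose that $w$ permutes $n$ components of $R_p$ cyclically. Let $q_1,\dots,q_n$ be the squared norms of the projections onto their spans. A combination $q$ of the $q_k$, with roots of unity as coefficients, satisfies $q\circ w=\ee^{2\pi i/n}q$. It is non-degenerate on the sum of the spans. Expanding its determinant in eigencoordinates on this sum, we find a permutation $a\mapsto a'$ such that all monomials $t^at^{a'}$ occur in $q$. Their average degree is $1$, so $0<v(q)\le1$. By \eqref{congr}, $v(q)=1/n$, and therefore $n=1$. Each component thus gives an element of $\mathscr B$ of degree $1$. These elements involve disjoint sets of variables, so they are linearly independent.
\end{proof}

\begin{lem}\label{small}
If all $\vt_j\le1$ and $u$ satisfies \eqref{numerical}, then the functions $Z_j=Y_j-Y_j(p)$ are proper generators adapted to $u$.
\end{lem}
\begin{proof}
If $\vt_j<1$, then \eqref{congr} gives $Y_j(p)=0$ and $v(Y_j)\ge\vt_j$. If $\vt_j=1$, it shows that $v(Z_j)$ is a positive integer.
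\end{proof}

\begin{rem}\label{translate}
We have $R_p=R$ exactly when $p\in P^\vee$. In that case $\tau=p-wp\in Q^\vee$, so $\nu\in Q^\vee$. Moreover, if $Z$ is adapted to $x\mapsto wx$, then the functions $\ee^{2\pi i(\omega_j,p)}Z_j(x-p)$ are proper generators adapted to $x\mapsto p+w(x-p)$. They depend only on $p+Q^\vee$, which is their common zero set. In this way we obtain exactly $|P^\vee/Q^\vee|$ sets.
\end{rem}

\subsection{The root systems of type $A_\ell$}
Put $n=\ell+1$, and let $\nu\equiv\omega_k$ modulo $Q^\vee$, where $0\le k<n$ and $\omega_0=0$. An elliptic $w$ is an $n$-cycle, and $m(\al)=n$ for all roots. All coordinates of $\tau=p-wp\in\mathbb R^n$ are congruent to $-k/n$ modulo $\Z$. So the coordinates of $p$, read along the cycle, form modulo $\Z$ an arithmetic progression with this difference. Hence $|R_p|=n(\gcd(k,n)-1)$, and \eqref{numerical} becomes
\[
\sum_{\al\in R^+}(\al,\nu)=n-2+\gcd(k,n).
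\]
The right-hand side is at most $2(n-1)$, with equality only for $k=0$. Each summand $\omega_j$ of $\nu$ contributes $j(n-j)\ge n-1$ to the left-hand side, with equality only for $j=1,\ell$. As $\nu$ is primitive, either $\nu=\omega_1+\omega_\ell$ with $\ell\ge2$, or $\nu=\omega_k$ with
\[
(k-1)(n-k-1)=\gcd(k,n)-1.
\]
Here the right-hand side does not exceed either factor on the left. So $k\in\{1,\ell\}$ or $(n,k)=(4,2)$.

In all these cases \eqref{numerical} holds for every elliptic $u$, and all $\vt_j\le1$, so Lemma \ref{small} applies. For $\omega_1$ and $\omega_\ell$ it gives $Z=Y$. For $\omega_1+\omega_\ell$ the point $p$ is an arbitrary coweight, and there are $n$ sets. For $(A_3,\omega_2)$ the numbers $\ee^{2\pi ip_j}$ are $c,-c,c,-c$, where $c$ is any fourth root of unity. Then $Y(p)=(0,-2c^2,0)$, and there are two sets.

\subsection{The root systems of types $B_\ell$, $C_\ell$ and $D_\ell$}
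We take $\ell\ge3$, $\ell\geq2$ and $\ell\ge4$ respectively, and use the orthonormal basis $e_1,\dots,e_\ell$ of \cite{Bo}. In type $D$ we may assume $\nu_\ell\ge0$, and for $D_4$ triality allows us to assume also $\nu\in\Z^4$. We have $\vt_j=\nu_1+\dots+\nu_j$, except that
\[
\vt_\ell=\tfrac12(\nu_1+\dots+\nu_\ell)\ \text{ in type }B,\qquad
\vt_{\ell-1},\vt_\ell=\tfrac12(\nu_1+\dots+\nu_{\ell-1}\mp\nu_\ell)\ \text{ in type }D.
\]
By Lemma \ref{necessary}(1), $\nu_1\le1$ or $\nu=2e_1$. Since $\nu$ is primitive, two possibilities remain:
\begin{enumerate}
\item[(I)] $\nu=e_1+\dots+e_k$, with $k\le\ell$ in type $B$ and $k<\ell$ in types $C$ and $D$;
\item[(II)] $\nu=\frac12(e_1+\dots+e_\ell)$, in type $C$, or in type $D$ with $\ell\ge5$.
\end{enumerate}
An elliptic $w$ is a signed permutation all of whose cycles are negative, that is, contain an odd number of sign changes. We write $\sigma_j$ for the elementary symmetric polynomials and $\xi_j=2\cos2\pi x_j$.

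\begin{lem}\label{cycles}
Let $w$ be a signed permutation of $\C^n$ with negative cycles of lengths $a_1\ge\dots\ge a_r$, where $\sum a_c=n$, and take orders at the origin.
\begin{enumerate}
\item For $\al=e_j$ or $e_j\pm e_k$, the number $m(\al)$ is twice the length of the longest cycle that meets the support of $\al$.
\item The polynomials $f_k=\sigma_k(x_1^2,\dots,x_n^2)$, $1\le k\le n$, have algebraically independent initial forms. Exactly $a_c$ of them have order $c$, for $1\le c\le r$, and $v(f_n)=r$.
\end{enumerate}
\end{lem}
\begin{proof}
On a cycle of length $a$ the eigenvalues have order at most $2a$. With $\epsilon=\ee^{\pi i/a}$, the eigenvalue $\epsilon$ has an eigenvector with coordinates $\pm1,\pm\epsilon^{-1},\dots,\pm\epsilon^{1-a}$. No two of these agree up to sign. This gives (1).

Grouping the variables by cycles, write $\prod_j(X+x_j^2)=\prod_c(X^{a_c}+Q_c(X))$. The coefficients of $Q_c$ are $w$-invariant and vanish at $0$, so they have order at least $1$. A product containing fewer than $c$ of the $Q$'s contributes to $f_k$ only if $k\le a_1+\dots+a_{c-1}$. Hence $v(f_k)\ge c$ for $a_1+\dots+a_{c-1}<k\le a_1+\dots+a_c$. The Jacobian of the $f_k$ is proportional to the product of the positive roots of $B_n$. By (1) its order is
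\[
\sum_c\frac{a_c^2}{2a_c}+\sum_{c<c'}\frac{2a_ca_{c'}}{2a_c}=\sum_cca_c-\frac n2.
\]
Now (2) follows from Lemma \ref{jaclem}.
\end{proof}

\subsubsection*{Case \textup{(I)}: the possible elements}
Here $\tau=p-wp\in\Z^\ell$. So on each cycle the coordinates of $p$ lie all in $\Z$ or all in $\frac12+\Z$. Let $\mathbf a$ and $\mathbf b$ be the partitions formed by the lengths of the cycles of these two kinds. Denote their sizes by $a,b$ and their numbers of parts by $r,r'$. The sum of the coordinates of $\tau$ is congruent to $r'$ modulo $2$. Hence $r'\equiv k\pmod 2$ in types $B$ and $D$. In type $D$ we also have $r\equiv r'\pmod2$. Every pair $(\mathbf a,\mathbf b)$ with $a+b=\ell$ and with these parities occurs.

In types $B$, $C$, $D$ the system $R_p$ is $B_a\times D_b$, $C_a\times C_b$, $D_a\times D_b$ respectively. Basic invariants of each factor are the $f_k$ of Lemma \ref{cycles}, with the last one replaced by its square root for a factor of type $D$. Put $n_c=a_c+b_c$, so that $n_1\ge n_2\ge\cdots$, and consider the multisets
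\[
\Theta=\{\min(j,k)\mid1\le j\le\ell\},\qquad N=\{c\text{ with multiplicity }n_c\}.
\]
Lemma \ref{necessary}(3) says that they coincide after the following changes.
\begin{itemize}
\item Type $C$: no change.
\item Type $B$: halve one entry $k$ of $\Theta$ and one entry $r'$ of $N$.
\item Type $D$: halve two entries $k$ of $\Theta$, and one entry $r$ and another entry $r'$ of $N$.
\end{itemize}
An empty partition causes no halving. Conversely, this coincidence implies \eqref{numerical}, by Lemma \ref{jaclem} applied to the basic invariants of $W_p$.

Suppose that the type is $C$ or that $k$ is odd. The halved entries are then exactly the non-integral ones, so $\Theta=N$. Also $r'=k$ in type $B$, and $r=r'=k$ in type $D$. If $k>1$, then $n_1=1$, so $N=\{1,\dots,\ell\}$ and $k=\ell$. The type is then $B$, and $\mathbf b=(1^\ell)$. If $k=1$, then $\mathbf a=(a)$ and $\mathbf b=(b)$, with $a,b\geq 0$ in type $C$, $b\ge1$ in type $B$, and $a,b\ge1$ in type $D$.

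Suppose that the type is $B$ or $D$ and that $k$ is even. Then only even entries are halved. If $k\ge4$, exactly one $\vt_j$ equals $1$, so $n_1=1$. One partition is then empty and the other is $(1^\ell)$, and only the entry $\ell$ of $N=\{1,\dots,\ell\}$ can be halved. This is impossible in type $D$, where all $\vt_j\le\ell-2$. In type $B$ all $\vt_j\le\ell-1$, so $\mathbf b=(1^\ell)$, and comparing sums gives $k=\ell$.

If $k=2$, all $\vt_j$ are $1$ or $2$. So $3\notin N$ and $r,r'\le2$. In type $B$ the value $1$ occurs twice. If $r'=2$, this forces $n_1=1$ and $\ell=2$, which is excluded. Thus $\mathbf b$ is empty and $\mathbf a=(2,\ell-2)$, whence $\ell\in\{3,4\}$. In type $D$ the value $1$ occurs three times, whereas $r=r'=2$ would produce it at least four times. Thus one partition is empty and the other is $(2,\ell-2)$, whence $\ell=4$.

\subsubsection*{Case \textup{(I)}: the generators}
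For $k=1$, Lemma \ref{small} applies. The values $Y_j(p)$ depend only on $a$, because $Y_j=\sigma_j(\xi)$ if $\vt_j=1$, and $Y_j(p)=0$ otherwise. Since $Y_1(p)=2(a-b)$, different values of $a$ give different sets. There are $\ell$, $\ell+1$ and $\ell-1$ sets in types $B$, $C$ and $D$.

For $k=\ell$ in type $B$ we have $w=-1$ and $p\in(\frac12+\Z)^\ell$. Then $v(\xi_j+2)=1$ and $v(\cos\pi x_j)=\frac12$. The proper generators
\[
Z_j=\sigma_j(\xi_1+2,\dots,\xi_\ell+2)\quad(j<\ell),\qquad Z_\ell=Y_\ell=\prod_j2\cos\pi x_j
\]
are adapted to every such $u$, so there is exactly one set.

For $k=2$ and $R=B_3,B_4,D_4$ we have $p\in P^\vee$. Example \ref{exBD} gives generators adapted to all the relevant elements with $p=0$. By Remark \ref{translate} there are $2$, $2$ and $4$ sets.

\subsubsection*{Case \textup{(II)}}
Now $\tau\in(\frac12+\Z)^\ell$. Going around a cycle of length $n$ gives $2p_j\equiv n/2$ modulo $\Z$. So on a cycle of odd length all $p_j$ lie in $\pm\frac14+\Z$, and on a cycle of even length they lie alternately in $\Z$ and $\frac12+\Z$. Let $b$ and $2a$ be the total lengths of the odd and of the even cycles. Then $R_p$ consists of $b(b-1)$ roots supported on the odd cycles and of a system $C_a\times C_a$ or $D_a\times D_a$. On the latter system $m(\al)\ge4$.

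In type $C$, \eqref{numerical} requires $L(u)=\ell(\ell-1)/2$, while
\[
L(u)\le\tfrac12b(b-1)+a^2=\tfrac12\ell(\ell-1)-2ab-a(a-1).
\]
Hence either $a=0$ and $w=-1$, or $(a,b)=(1,0)$, and \eqref{numerical} holds in both cases. In the first case $v(\xi_j)=\frac12$, so the functions $Y_j=\sigma_j(\xi)$ are adapted. In the second case $\ell=2$, and Lemma \ref{small} gives the further set $(Y_1,Y_2+4)$.

In type $D$, \eqref{numerical} requires $L(u)=\ell(\ell-3)/2$, and $\ell=2a+b\ge5$. If $a>0$, then
\[
L(u)\le\tfrac12b(b-1)+a(a-1)=\tfrac12\ell(\ell-3)-(2a-1)b-a(a-2)<\tfrac12\ell(\ell-3).
\]
If $a=0$ and $w=-1$, then $L(u)=\ell(\ell-1)/2$. If $a=0$ and $w\ne-1$, at most $(\ell-3)(\ell-4)$ roots of $R_p$ have $m(\al)=2$, and the others have $m(\al)\ge6$. Then
\[
L(u)\le\tfrac12(\ell-3)(\ell-4)+\ell-2=\tfrac12\ell(\ell-3)-(\ell-4).
\]
So \eqref{numerical} never holds.

\subsection{The exceptional root systems}
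In these types all the numbers $(\omega_j,\omega_k^\vee)$ exceed $\frac12$, see \cite[Plates V--IX]{Bo}. By Lemma \ref{necessary}(1), $\nu$ is a fundamental coweight with some $\vt_j\le1$. For $E_8$ all the numbers are at least $2$, so there is no such coweight. For the other types the complete list, up to the symmetry of $E_6$, is as follows.
\[
\begin{array}{c|c|c|c|c}
R&\nu&(\vt_1,\dots,\vt_\ell)&L(u)&R_p\\\hline
G_2&\omega_2^\vee&(1,2)&4&G_2,\ A_2\\
F_4&\omega_1^\vee&(2,3,2,1)&12&F_4,\ B_4\\
E_6&\omega_1^\vee&\frac13(4,3,5,6,4,2)&10&E_6\\
E_6&\omega_2^\vee&(1,2,2,3,2,1)&16&E_6,\ A_5\times A_1\\
E_7&\omega_1^\vee&(2,2,3,4,3,2,1)&27&E_7,\ A_7\\
E_7&\omega_7^\vee&\frac12(2,3,4,6,5,4,3)&20&E_7,\ A_7
\end{array}
\]
The last two columns show what \eqref{numerical} and Lemma \ref{necessary}(2) allow. In the third and sixth rows $\nu\notin Q^\vee$, so $R_p\ne R$ by Remark \ref{translate}. In the other rows $\nu\in Q^\vee$, so $u\in W_a$ and $w\in W_p$.

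We first exclude $R_p\ne R$. For $A_2$ and $A_5\times A_1$ the element $w$ is a Coxeter element of $W_p$, and $L(u)$ is $2$ or $6$. For $B_4$, Lemmas \ref{cycles} and \ref{necessary}(3) would make the value $1$ at least as frequent among the $\vt_j$ as the value $2$, which is false. For $A_7$, the automorphism $w$ lies in $\pm S_8$. Being elliptic, it is an $8$-cycle, or $-\gamma$ with all cycles of $\gamma\in S_8$ of odd length. An $8$-cycle gives $L(u)=7$, and $\gamma=1$ gives $L(u)=28$. Otherwise at most $20$ roots have $m(\al)=2$ and the others have $m(\al)\ge6$, so $L(u)\le16$. The values $20$ and $27$ do not occur.

There remains the case $R_p=R$, where $\nu\in Q^\vee$.

\begin{lem}\label{exceptional}
Let $w\in W$ be elliptic and $L=\sum_{\al\in R}1/m(\al)$. Then $L\ne16$ for $E_6$, and $L\ne27$ for $E_7$. For $F_4$, we have $L=12$ if and only if $w^2=-1$.
\end{lem}

We prove this in Appendix \ref{appendix}. It excludes $E_6$ and $E_7$. For $F_4$ and $G_2$ we have $P^\vee=Q^\vee$, so we may take $p=0$. For $G_2$, a rotation $w$ of order $m$ gives $L(u)=12/m$, so $m=3$. In each of these two types, Examples \ref{exG} and \ref{exF} give one set of generators adapted to all the remaining elements. By Lemma \ref{graded} it is the only set. This completes the proof of Theorem \ref{main}.

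\section{Generalized Frobenius manifold structures on finite covers}\label{covers}
The metric $g=g_0$, the vector field $E$ and the function $\sum m_r\log z^r$ are defined on $\M$ for every pair $(R,\omega)$. We now show that on a finite cover they always come from a generalized Frobenius manifold. In this section metrics denoted by $\eta$ or $\eta_0$ are covariant.

Let $h$ be the Coxeter number of $R$, and let $V_{\rm reg}\subset\VC$ be the complement of the root hyperplanes. Pull back to $V_{\rm reg}$ the polynomial Frobenius manifold structure $(\circ,\eta_0,e,E_0)$ of $\VC/W$, and let $\nabla$ be the Levi-Civita connection of $\eta_0$. We need the following results of Dubrovin, see \cite[Lecture 4, Appendix G]{Du} and \cite{Du2}.
\begin{itemize}
\item The charge is $1-2/h$, and $E_0=\bfy/h$ at $\bfy\in V_{\rm reg}$. The operator $\nabla E_0$ is diagonalizable, and its eigenvalues are the degrees of $W$ divided by $h$.
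\item The field $E_0$ is invertible, $\eta_0(E_0^{-1}\circ X,X')=(X,X')$, and
\begin{equation}\label{dual}
E_0^{-1}\circ X\circ X'=\sum_{\al\in R^+}\frac{(\al,X)(\al,X')}{(\al,\bfy)}\,\al^\vee.
\end{equation}
The normalization is fixed by the identity $\sum_{\al\in R^+}(\al,X)\al^\vee=hX$.
\item The $\eta_0$-gradient $B$ of a linear function of $\bfy$ satisfies the Gauss--Manin equation
\begin{equation}\label{GM}
E_0\circ\nabla_XB=X\circ\bigl(\nabla_BE_0-(1+\tfrac1h)B\bigr).
\end{equation}
\end{itemize}
Define a multivalued map $\hat x\colon V_{\rm reg}\to\VC$ and a map $\Pi\colon V_{\rm reg}\to\M$ by
\[
\hat x(\bfy)=\frac1{2\pi i}\sum_{\al\in R^+}(\al,\nu)\log(\al,\bfy)\,\al^\vee,\qquad\Pi(\bfy)=\varphi_0(\hat x(\bfy)).
\]

\begin{thm}\label{cover}
For every $R$ and every dominant weight $\omega\ne0$, the map $\Pi$ is rational and generically finite. The Zariski open set $\mathcal N\subset V_{\rm reg}$ where $\dif\Pi$ is invertible carries a generalized Frobenius manifold structure of charge $1$ with rational metric $\eta$ and rational multiplication. Its intersection form and Euler vector field are the pull-backs of $g$ and $E$, and its unit is given by \eqref{Ee}. The degrees of its flat coordinates are the exponents of $W$ divided by $h$.
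\end{thm}
\begin{proof}
For every integral weight $\mu$ we have
\[
\ee^{2\pi i(\mu,\hat x)}=\prod_{\al\in R^+}(\al,\bfy)^{(\al,\nu)(\mu,\al^\vee)}.
\]
The exponents are integers, so $\Pi$ is rational, and regular on $V_{\rm reg}$. The gradient of the function $(\nu,\bfy)$ is $B=E_0^{-1}\circ\nu$, and \eqref{dual} gives
\begin{equation}\label{dx}
B\circ X=2\pi i\,\dif\hat x(X).
\end{equation}
The span of the roots with $(\al,\nu)>0$ is stable under every reflection of $W$, so it equals $V$. By \eqref{dual}, the operator $B\circ$ is therefore positive definite when $\bfy$ lies in the real dominant chamber. Hence $\dif\hat x$ and $\dif\Pi$ are generically invertible, $\Pi$ is generically finite, and $B$ is invertible on $\mathcal N$.

On $\mathcal N$ we keep $\circ$, $e$ and $E_0$, and perform the Legendre transformation of \cite{SS}:
\[
\eta(X,X')=-\eta_0(B\circ X,B\circ X'),\qquad\widetilde\nabla_XX'=B^{-1}\circ\nabla_X(B\circ X').
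\]
The metric $\eta$ is compatible with the multiplication and is parallel for $\widetilde\nabla$. By \eqref{GM}, $X'\circ\nabla_XB=X\circ\nabla_{X'}B$, so $\widetilde\nabla$ has no torsion. For each $c\in\C$, the connection $\widetilde\nabla_X+cX\circ$ is conjugate to the flat connection $\nabla_X+cX\circ$. So $\eta$ is flat, and the covariant derivative of the multiplication is totally symmetric.

The operator $B\circ$ is homogeneous of degree $-1$ in $\bfy$, so its Lie derivative along $E_0$ is $-\frac1hB\circ$. As $\mathcal L_{E_0}\eta_0=(1+\frac2h)\eta_0$, we get $\mathcal L_{E_0}\eta=\eta$, which means that the charge is $1$. We also get
\[
\widetilde\nabla_XE_0=\widetilde\nabla_{E_0}X-[E_0,X]=B^{-1}\circ\nabla_{B\circ X}E_0-\tfrac1hX.
\]
Thus $\widetilde\nabla E_0$ is parallel and diagonalizable, with the stated eigenvalues.

By \eqref{dx}, the covariant intersection form is
\[
\eta(E_0^{-1}\circ X,X')=-(B\circ X,B\circ X')=4\pi^2\bigl(\dif\hat x(X),\dif\hat x(X')\bigr),
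\]
which is the pull-back of $g^{-1}$. Next, $\dif\hat x(E_0)=\nu/2\pi i$ and $\varphi_0(\hat x+s\nu)=\rho^\vt\varphi_0(\hat x)$, so $\dif\Pi(E_0)=E$. Finally, taking $X=E_0$ in the last display gives $\eta(e,\cdot)=-2\pi i\,\dif(\nu,\hat x)$. By \eqref{null} this is the formula \eqref{Ee} for the unit.
\end{proof}

Being generically finite, $\Pi$ is a finite unramified covering over a dense Zariski open subset of $\M$. Theorem \ref{cover} makes no assertion about $g_\lm$ for $\lm\neq0$.

\section{Examples}\label{examples}
In the following examples $\nu$ is the coroot of the highest root, $p=0$ and $u=w$. By \eqref{congr}, every $W$-invariant germ then has integral order. Condition \eqref{numerical} was verified in Sect.\,\ref{classification}, so we only have to exhibit proper generators with $v(Z_j)\ge\vt_j$.

\begin{ex}[$(R,\omega)=(G_2,\omega_2)$]\label{exG}
Here $\vt=(1,2)$, $w$ has order $3$, and $(d_a)=(\frac13,\frac23)$. Put
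\[
Z_1=Y_1-6,\qquad Z_2=Y_2-3Y_1+12.
\]
Then $Z_1(0)=0$, so $v(Z_1)\ge1$. The Taylor series of $Z_2$ has no terms of ordinary degree below $4$, so $v(Z_2)\ge\frac43$ and hence $v(Z_2)\ge2$. These are the generators found in \cite{I}.
\end{ex}

\begin{ex}[$(R,\omega)=(B_3,\omega_2),\ (B_4,\omega_2),\ (D_4,\omega_2)$]\label{exBD}
The degrees $\vt$ are $(1,2,1)$, $(1,2,2,1)$ and $(1,2,1,1)$. The negative cycles of $w$ have lengths $(2,1)$ or $(2,2)$, so all $d_a\ge\frac14$. Let $\varepsilon_k=\sigma_k(\xi_1-2,\dots,\xi_\ell-2)$. Then $v(\varepsilon_k)\ge1$ for all $k\geq1$, and $v(\varepsilon_k)\ge2$ for $k\ge3$. Put
\[
S=\prod_j2\cos\pi x_j=2^\ell\Bigl(1+\frac{\varepsilon_1}4+\frac{\varepsilon_2}{16}+\cdots\Bigr)^{1/2}.
\]
This function is $Y_\ell$ in type $B$ and $Y_3+Y_4$ for $D_4$. Modulo germs of order at least $2$,
\begin{align*}
\ell=3:&\quad Y_1\equiv6+\varepsilon_1,\quad Y_2\equiv12+4\varepsilon_1+\varepsilon_2,\quad S\equiv8+\varepsilon_1+\tfrac14\varepsilon_2,\\
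\ell=4:&\quad Y_1\equiv8+\varepsilon_1,\quad Y_2\equiv24+6\varepsilon_1+\varepsilon_2,\quad S\equiv16+2\varepsilon_1+\tfrac12\varepsilon_2,
\end{align*}
and $Y_3\equiv32+12\varepsilon_1+4\varepsilon_2$ for $B_4$. Adapted generators are therefore given by $Z_j=Y_j-Y_j(0)$ when $\vt_j=1$, together with
\begin{align*}
B_3:&\quad Z_2=Y_2-4Y_3+20,\\
B_4:&\quad Z_2=Y_2-2Y_1-2Y_4+24,\qquad Z_3=Y_3+4Y_1-8Y_4+64,\\
D_4:&\quad Z_2=Y_2-2(Y_1+Y_3+Y_4)+24.
\end{align*}
The set for $D_4$ given in \cite{I} is a translate of this one, in the sense of Remark \ref{translate}.
\end{ex}

\begin{ex}[$(R,\omega)=(F_4,\omega_1)$]\label{exF}
Here $\vt=(2,3,2,1)$ and $w^2=-1$, for instance $w(x)=(-x_2,x_1,-x_4,x_3)$. So $(d_a)=(\frac14,\frac14,\frac34,\frac34)$. We claim that the pencil generators are
\begin{align*}
z^1&=y^1-2\lm y^4+24\lm^2,&z^2&=y^2+\lm\bigl(4(y^4)^2-16y^3-12y^1\bigr)-576\lm^3,\\
z^3&=y^3-12\lm y^4+192\lm^2,&z^4&=y^4-24\lm.
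\end{align*}
The $Z_j$ are obtained by replacing $y^j$ with $Y_j$ and $\lm$ with $1$.

Let $q=(x,x)$ and $S_k=\sum_{j<j'}\bigl((x_j+x_{j'})^k+(x_j-x_{j'})^k\bigr)$ for even $k$. The sum runs over the positive long roots, so $S_k$ is $W$-invariant. Since $S_4=6q^2$ and $\Delta S_k=2k(k-1)S_{k-2}$, the invariants
\[
H_6=5q^3-\tfrac23S_6,\qquad H_8=21q^4-\tfrac{14}3qS_6+\tfrac43S_8
\]
are harmonic. The degrees of $W$ are $2,6,8,12$, so the invariant polynomials of degree less than $10$ have the basis $1,q,q^2,q^3,H_6,q^4,qH_6,H_8$.

Let $M$ be the orbit sum of $2\omega_4$. Sorting the pairs of short roots by their angle gives $Y_4^2=M+2Y_3+6Y_1+8Y_4+24$. Hence
\[
Z_2=Y_2+4M-8Y_3+12Y_1+32Y_4-480.
\]
For $f=\sum c_\mu\ee^{2\pi i(\mu,x)}$ and a homogeneous polynomial $P$, the number $(P(\p)f)(0)$ is a nonzero multiple of $\sum c_\mu P(\mu)$. These sums can be read off from the following table.
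\[
\begin{array}{l|r|r|r|r}
\mu&|W\mu|&q(\mu)&H_6(\mu)&H_8(\mu)\\\hline
\omega_4=(1,0,0,0)&24&1&1&1\\
\omega_1=(1,1,0,0)&24&2&-8&16\\
\omega_3=\frac12(3,1,1,1)&96&3&3&-39\\
2\omega_4=(2,0,0,0)&24&4&64&256\\
\omega_2=(2,1,1,0)&96&6&-24&-624
\end{array}
\]
We have $Z_4(0)=0$, so $v(Z_4)\ge1$. For $Z_1$ and $Z_3$ the sums vanish when $P=1,q$. Their Taylor series thus consist of a multiple of $q^2$ and of terms of degree at least $6$. So their orders exceed $1$, and are at least $2$.

For $Z_2$ the sums vanish when $P=1,q,q^2,H_6,H_8$. If $P$ is harmonic, the functional $f\mapsto(P(\p)f)(0)$ vanishes on multiples of $q$. If $P\ne0$ is real, it does not vanish on $P$. So the Taylor series of $Z_2$ consists of a combination of $q^3,q^4,qH_6$ and of terms of degree at least $10$. All of these have order at least $\frac52$, and therefore $v(Z_2)\ge3$. This proves the claim.
\end{ex}

\section{Conclusions}\label{conclusion}
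Pencil generators are the proper generators adapted to an elliptic element. This description removes the diagonalizability assumption from the theorem of \cite{I}, exhibits the flat coordinates of $\eta$ through initial forms, and leads to a complete list. For pairs outside the list, including all those of type $E$, Theorem \ref{cover} provides a structure on a finite cover. We leave the following questions open.
\begin{enumerate}
\item[i)] \textbf{The finite covers}: What is the degree of $\Pi$, and what is the smallest cover to which the structure of Theorem \ref{cover} descends?
\item[ii)] \textbf{Isomorphisms}: Different sets of pencil generators can give isomorphic structures \cite{I,II}. What are all the isomorphisms among those of Theorem \ref{main}?
\item[iii)] \textbf{The case of $F_4$}: Which superpotential and which integrable hierarchy correspond to Example \ref{exF}?
\end{enumerate}

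\appendix
\section{Proof of Lemma \ref{exceptional}}\label{appendix}
We use Carter's lists of conjugacy classes \cite{Ca}. Let $n_m$ be the number of roots with $m(\al)=m$. The roots with $m(\al)\le m$ are those in $\bigoplus_{k\le m}\ker\Phi_k(w)$, so they form a root subsystem. A simply laced root system of rank at most $2$ or $3$ has at most $6$ or $12$ roots respectively. In rank at most $4$ the largest sizes are $24,20,14$, and in rank at most $5$ they are $40,30$.

\subsection*{Type $F_4$}
The characteristic polynomials of the elliptic elements are
\[
\Phi_{12},\quad\Phi_8,\quad\Phi_6^2,\quad\Phi_2^2\Phi_6,\quad\Phi_4^2,\quad\Phi_2^2\Phi_4,\quad\Phi_3^2,\quad\Phi_2^4.
\]
In the first four cases the roots with $m(\al)<6$ lie in a plane, so there are at most $8$ of them. Then $L\le\frac82+\frac{40}6<12$. In the other cases all $48$ roots have $m(\al)\le4$, so $L=12$ exactly when $n_4=48$. This holds for $\Phi_4^2$ and fails for $\Phi_3^2$ and $\Phi_2^4$. It also fails for $\Phi_2^2\Phi_4$, because this is the class $A_3\times\tilde A_1$, and $w$ negates the root of the second factor.

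\subsection*{Type $E_6$}
There are $72$ roots, and the polynomials are
\[
\Phi_3\Phi_{12},\quad\Phi_9,\quad\Phi_3\Phi_6^2,\quad\Phi_3^3,\quad\Phi_2^2\Phi_3\Phi_6.
\]
In the first three cases $L\le\frac63+\frac{66}6=13$, and in the fourth $L=24$. The last case is the class $A_5\times A_1$. Here $w$ negates a root, so $n_2\in\{2,4,6\}$, and $L=12+(2n_2+n_3)/6$. The $w$-orbit of a root with $m(\al)=3$ has length divisible by $3$, so $3$ divides $n_3$. Thus $L=16$ would give $n_2=6$ and $n_3=12$. But no simply laced system of rank at most $4$ has $18$ roots.

\subsection*{Type $E_7$}
There are $126$ roots, and the polynomials are
\begin{gather*}
\Phi_2\Phi_{18},\quad\Phi_2\Phi_{14},\quad\Phi_2\Phi_6\Phi_{12},\quad\Phi_2\Phi_6\Phi_{10},\quad\Phi_2\Phi_6^3,\quad\Phi_2\Phi_4\Phi_8,\quad\Phi_2^3\Phi_{10},\quad\Phi_2^3\Phi_6^2,\\
\Phi_2^7,\quad\Phi_2^3\Phi_4^2,\quad\Phi_2^5\Phi_6,\quad\Phi_2\Phi_3^2\Phi_6.
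\end{gather*}
In the first row the roots with $m(\al)<6$ span at most three dimensions, so $L\le\frac{12}2+\frac{114}6=25$. For $\Phi_2^7$ and $\Phi_2^3\Phi_4^2$ we have $L\ge\frac{126}4>27$. In the last two cases $L=21+(2n_2+n_3)/6$.

For $\Phi_2^5\Phi_6$, the element $-w\in W$ has order $3$ and fixes a subspace of codimension $2$. It is therefore a Coxeter element of a subsystem $A_2$. The roots orthogonal to $A_2$ form a system $A_5$, so $n_2=30$ and $L=31$. For $\Phi_2\Phi_3^2\Phi_6$ we have $n_2\in\{0,2\}$, so $L=27$ would give $n_2+n_3\in\{34,36\}$. No simply laced system of rank at most $5$ has this number of roots. \qed

\end{document}
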